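# Morin maps of manifolds with odd Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dimensions $q$ in which a closed manifold of odd Euler characteristic can have a Morin map to $\mathbb R^q$, except when $q=2^j-2\ge126$. They are the powers of two and $3,6,7,10,14,18,22,30,62$. For Morin maps without $A_q$ points we obtain the answer in every dimension. We also show that the cusp version of the Chess conjecture is false.

## 1. Introduction

A smooth map $f:M^p\to Q^q$, $p\ge q$, is a *Morin map* if near each singular point it has the form
$$(t,u,z)\mapsto\Big(t,\ \pm u_1^2\pm\dots\pm u_{p-q}^2+z^{k+1}+\sum_{i=1}^{k-1}t_iz^i\Big),\qquad 1\le k\le q.$$
Such a point has type $A_k$. We call $f$ an *$A_r$-map* if only $k\le r$ occurs. Fold maps are the $A_1$-maps, and cusp maps are the $A_2$-maps.

Which singularities does an odd Euler characteristic force? The question goes back to Thom's theorem on cusps of maps to the plane. For $M$ closed with $\chi(M)$ odd, the best previous results known to me are these.

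* A fold map $M\to\mathbb R^q$ can exist only if $q=1,3,7$ (Kikuchi–Saeki [KS]).
* An $A_3$-map can exist only if $q=1,2,3,4,7,8$ (Saeki–Sakuma [SS], using the Hopf invariant one theorem).
* If $q$ is odd, a Morin map can exist only if $q=1,3,7$ (Sadykov [Sad, Corollary 1.2]). This also follows from [SS] and Ando's proof of the Chess conjecture [An, Theorem 0.2].

The third result depends on eliminating higher singularities, which is impossible in general when $p-q$ is even. We treat arbitrary Morin maps and find that infinitely many dimensions occur.

**Theorem A.** *Suppose $q\geq1$ is not of the form $2^j-2$ with $j\ge7$. Some closed manifold of odd Euler characteristic has a Morin map to $\mathbb R^q$ if and only if*
$$q\text{ is a power of }2,\qquad\text{or}\qquad q\in\{3,6,7,10,14,18,22,30,62\}.$$
*For these $q$ there are examples of every even dimension $p\ge q$.*

The powers of two come from Mahowald's $\eta_j$ construction. The dimensions $14,30,62$ come from elements of Kervaire invariant one.

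I do not decide the cases $q=2^j-2\ge126$. The proof gives examples for $q=126$ if there is a Kervaire element of order two in that stem, which is posed as an open question in [LWX]. There are no undecided cases if we forbid the most degenerate singularity.

**Theorem B.** *Some closed manifold of odd Euler characteristic has a Morin map to $\mathbb R^q$ without $A_q$ points if and only if $q=2^j\ge4$ or $q\in\{3,7,10,18,22\}$.*

Both theorems hold with $\mathbb R^q$ replaced by any connected almost parallelizable $q$-manifold. The next result shows that the Saeki–Sakuma theorem cannot be extended by even one singularity type.

**Theorem C.** *For $q=16,32,64$, some closed $q$-manifold of odd Euler characteristic has an $A_4$-map to $\mathbb R^q$.*

Theorem 1.1 of [Sad] asserts that a Morin map between orientable manifolds with $p-q$ odd is homotopic to a cusp map. We do not use it, because it is false as stated.

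**Theorem D.** *For every positive $d\equiv3\pmod4$ there is a Morin map $M^{q+d}\to Q^q$ of closed orientable manifolds that is not homotopic to a cusp map.*

Chess's original conjecture, on eliminating $A_k$ for $k\ge4$, remains true by [An].

## 2. Conventions and quoted results

Homology has coefficients in $\mathbb F_2$ unless stated otherwise, and spectra are localized at $2$. We regard homology classes as functionals on cohomology. A functional on a Steenrod module is *primitive* if it kills all $Sq^iy$ with $i>0$. A homology class is *spherical* if it is in the stable Hurewicz image. Spherical classes are primitive.

Let $P_i$ be the Thom spectrum of $i$ times the tautological bundle over $\mathbb RP^\infty$. Write $e_n$ for its homology generator of degree $n$, and put $P=P_1=\mathbb RP^\infty$.

Let $B=\mathbb RP^\infty\times\mathbb RP^\infty$, with tautological line bundles $a,x$, and put $b=a\otimes x$. A line bundle and its first Stiefel–Whitney class are denoted by the same letter. Thus $b=a+x$ in $R=H^*B=\mathbb F_2[a,x]$. Sums of bundles are always Whitney sums.

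As Steenrod modules,
$$H^*(B^{ia+jb+kx})=a^ib^jx^kR,$$
and zero sections induce the evident inclusions. By Pontryagin–Thom, a homotopy class of this spectrum is represented by a closed manifold $V\to B$ with stable normal bundle $ia+jb+kx$. Its Hurewicz image sends $a^ib^jx^ky$ to $y[V]$.

**Lemma 2.1.** *For $0\le l\le q+1$, a primitive of degree $q$ on $a^{-1}x^lR$ is determined by its value on $x^{q+1}/a$.*

*Proof.* We have $Sq^i(a^{-1}x^j)=a^{i-1}x^j+{}$terms with smaller $a$-exponent. So the classes $a^{-1}x^j$ generate the module. ∎

We use the following results.

**(H) The h-principle** [An, Theorem 0.1]. Let $p\ge q\ge2$ and $r\ge1$. Let $\Omega_r$ be the bundle of jets that are regular or have Boardman symbol $(p-q+1,1,\dots,1,0)$ with at most $r$ nonzero entries. Every continuous section of $\Omega_r$ over $M$ is homotopic to the jet of an $A_r$-map.

Using metrics, we regard jets as fibrewise polynomial maps of tangent bundles.

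**(KP) The Kahn–Priddy theorem** [KP]. Every stable map $g:X\to S^0$ from a connected finite complex factors through the Kahn–Priddy map $P\to S^0$. The lift $X\to P$ is nonzero on $H_n$ whenever $Sq^{n+1}$ is nonzero on the bottom class of the cone of $g$.

**(K) Kervaire elements.** For $n=14,30,62$ there is an element of order two and Kervaire invariant one in $\pi_n(S^0)$ [MT, BJM, Xu]. For $n=14$ it is $\sigma^2$. Any extension of such an element over $S^n\cup_2e^{n+1}$ has $Sq^{n+2}\ne0$ in its cone [Ad, Br]. Hence (KP) gives a stable map $S^n\cup_2e^{n+1}\to P$ that is nonzero on $H_{n+1}$.

**(M) Mahowald's complexes.** Let $k\ge2$ be a power of two, and let $X$ be the $k$-th Snaith summand of $\Omega^2S^9$. It is a finite complex whose top cohomology is $\mathbb F_2$ in degree $8k-1$. There is a stable map $X\to S^0$ with $Sq^{8k}\ne0$ in its cone [Ma].

Moreover $X\simeq\Sigma^{7k}B(k/2)$, where $B(l)$ is the Brown–Gitler spectrum [BPe]. For every CW complex $Y$, the bottom cohomology class induces a surjection $B(l)_i(Y)\to H_i(Y)$ when $i\le2l$ [BG].

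## 3. From Morin maps to stable homotopy

Let $f:M^p\to Q^q$ be Morin, with $M$ closed. The points of type $A_j$, $j\ge k$, form a closed $(q-k)$-manifold $\Sigma_k$. Over $\Sigma=\Sigma_1$ put $K=\ker df$ and $x=\operatorname{coker}df$. We recall the standard consequences of the normal form.

* The normal bundle of $\Sigma$ is $\operatorname{Hom}(K,x)$.
* The Hessian $H$ is an $x$-valued quadratic form on $K$. It is nondegenerate off $\Sigma_2$. On $\Sigma_2$ its kernel is a line bundle $a$.
* For $k\geq1$, the normal bundle of $\Sigma_{k+1}$ in $\Sigma_k$ is $\operatorname{Hom}(a^{\otimes(k+1)},x)$. For $k\ge2$, $\Sigma_{k+1}$ is the transverse zero set of a section of this bundle over $\Sigma_k$.

In the projective bundle of $f^*T^*Q$, the manifold $\Sigma$ is the transverse zero set of the section of $T^*M\otimes\mathcal O(1)$ given by $df$. Pushing forward gives the Porteous formula for $i:\Sigma\subset M$:
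$$i_!(x^k)=w_{p-q+1+k}(TM-f^*TQ).\tag{1}$$

**Proposition 3.1.** *Suppose $Q$ is connected and almost parallelizable, $q\ge2$, and $\chi(M)$ is odd.*

1. *If $q$ is odd, then $e_q$ is spherical in $P_2$.*
2. *If $q$ is even, some union $V$ of components of $\Sigma_2$ defines a spherical class $\varphi\in H_q(B^{2x+b-a})$ with $\varphi(x^qb/a)=1$.*

*Proof.* The Wu formula gives $w(Q)=1$. So (1) gives $x^{q-1}[\Sigma]=w_p[M]=1$. Since $f(\Sigma)$ misses a point, $f^*TQ$ is trivial on $\Sigma$. Hence in $KO(\Sigma)$,
$$T\Sigma=q-x+K-K\otimes x.$$
The Hessian shows that $K-K\otimes x$ is zero off $\Sigma_2$ and equals $a-b$ on $\Sigma_2$. Note that $p$ is even, and that an $x$-valued form of odd rank orients $x$, by requiring its signature to be positive.

If $q$ is odd, $H$ has odd rank on $\Sigma_2$, so $x$ is trivial there. Choose a transverse section of $x$ over $\Sigma$ whose zero set $V$ misses $\Sigma_2$. Then $V$ has stable normal bundle $2x$, and $x^{q-2}[V]=1$. This proves the first assertion.

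If $q$ is even, $H$ has odd rank off $\Sigma_2$, so $x$ is trivial there. The Poincaré dual of $x$ therefore comes from $H_{q-2}(\Sigma_2)$, and is represented by a union $V$ of components. Again $x^{q-2}[V]=1$, and the stable normal bundle of $V$ is $2x+b-a$. ∎

## 4. From stable homotopy to Morin maps

For a line bundle $x$ over $M$, let $M_k\to M$ be the projective bundle of $\mathbb R\oplus(\mathbb R\oplus x)^k$. Its fibre is $\mathbb RP^{2k}$, so $\chi(M_k)=\chi(M)$. On unit vectors, the formula
$$g[u_0,u_1,v_1,\dots,u_k,v_k]=\sum_{i=1}^k i\,u_iv_i$$
defines a map from $M_k$ to the total space of $x$. It is a Morse function on each fibre, because the quadratic form has distinct eigenvalues.

For $q=1,3,7$, take the tautological bundle over $M=\mathbb RP^{q-1}$. Its total space $\mathbb RP^q\setminus\mathrm{pt}$ is open and parallelizable, so it immerses in $\mathbb R^q$. For $k\geq1$ we obtain fold maps $M_k\to\mathbb R^q$ with $\chi(M_k)=1$. This construction follows Saeki's example in [Sae].

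For even $q$ we use the next lemma. Put
$$E_r=\bigoplus_{i=1}^{r+1}\operatorname{Hom}(a^{\otimes i},x)=b\oplus x\oplus b\oplus\cdots.$$

**Lemma 4.1.** *Let $M$ be a closed connected $q$-manifold, $q\ge2$, with line bundles $a,x$ and stable normal bundle $x-a$. If $E_r$ has a nowhere zero section, then every $M_k$, $k\ge0$, has an $A_r$-map to $\mathbb R^q$. Such a section always exists for $r=q$.*

*Proof.* The last assertion holds because $E_q$ has rank $q+1$.

Regard the section as a nonzero polynomial map $s(z)=s_1z+\dots+s_{r+1}z^{r+1}$ from $a$ to $x$. After a perturbation, $s_1$ is nowhere zero on some closed disc $D$.

The complement $M^\circ$ of the interior of $D$ has the homotopy type of a complex of dimension at most $q-1$. Over $M^\circ$ we can therefore split $\mathbb R^q=x\oplus E$, and deform the given stable isomorphism to an isomorphism $TM\cong a\oplus E$. Then $J(z,w)=(s(z),w)$ is a section of $\Omega_r$ over $M^\circ$.

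On $\partial D$ the linear part of $J$ is invertible. It extends stably over $D$, since both $s_1$ and the given stable isomorphism do. Its class in $\pi_{q-1}GL_q(\mathbb R)$ is thus a multiple of the clutching function of $TS^q$. That function is null-homotopic in the fibre of $\Omega_1$: use the standard fold map $S^q\to\mathbb R^q$ on the complement of a small disc of regular points. So $J$ extends over $D$ with values in $\Omega_1$.

Next choose a bundle map $\ell:x\to\mathbb R^q$ whose image is complementary to that of $dJ$ at every singular point. Near the singular set in $M^\circ$, use the splitting above. In $D$, the bundle $x$ is trivial, and the cokernel of each fold jet is canonically oriented, being the square of its kernel. A partition of unity now gives $\ell$.

Split $TM_k$ into horizontal and vertical parts. Let $\bar g$ be the vertical $2$-jet of $g$ without its constant term, and put
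$$J'(w,v)=J(w)+\ell(\bar g(v)).$$
This jet is regular unless both $J$ and $\bar g$ are singular. In that case it is obtained from $J$ by adding a nondegenerate quadratic form in new variables, in the cokernel direction. Hence $J'$ is a section of $\Omega_r$. Apply (H). ∎

Let $\tau$ be the involution of $B$ that fixes $a$ and interchanges $x$ and $b$. The double cover $S(a)\simeq\mathbb RP^\infty$ gives a cofibre sequence
$$B^{-a}\longrightarrow B_+\xrightarrow{\ \mathrm{tr}\ }S(a)_+.\tag{2}$$
The lift of $\tau$ to $S(a)$ is homotopic to the identity. By naturality of the transfer, $\mathrm{tr}\circ(1-\tau)=0$. So $1-\tau$ lifts to a stable map
$$\delta:B_+\to B^{-a}.$$

Call an even number $q\ge2$ *good* if $H_q(B^{x-a})$ contains a nonzero spherical class. Note that $B^{x-a}=P_{-1}\wedge P$.

**Proposition 4.2.** *Let $q\geq2$ be even.*

1. *A manifold representing a nonzero spherical class in $H_q(B^{x-a})$ has odd Euler characteristic. Hence, if $q$ is good, every even dimension $p\geq q$ contains a closed manifold of odd Euler characteristic with a Morin map to $\mathbb R^q$.*
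2. *If $H_q(B)$ contains a spherical class not fixed by $GL_2(\mathbb F_2)$, then $q$ is good.*

*Proof.* Let $M$ represent $\psi\ne0$. By Lemma 2.1, $\psi(x^{q+1}/a)=1$. Since $w(M)=(1+a)/(1+x)$ and $x^q=Sq^1(x^q/a)$,
$$w_q[M]=(x^q+ax^{q-1})[M]=\psi(x^{q+1}/a+x^q)=1.$$
Apply Lemma 4.1 to a component with odd Euler characteristic.

For the second assertion, the conjugates of $\tau$ generate $GL_2(\mathbb F_2)$. So some spherical class $h$ has $(1-\tau)h\ne0$. Then $\delta_*h$ is a nonzero primitive on $a^{-1}R$, and takes the value $1$ on $x^{q+1}/a$. Its image in $H_q(B^{x-a})$ is therefore nonzero. ∎

## 5. The good dimensions

**Proposition 5.1.** *The numbers $2^j$ for $j\geq1$, and $6,10,14,18,22,30,62$, are good.*

We use the fact that $P\wedge P$ is a stable summand of $B$.

**Dimensions $2,4,6,8,10$.** By (KP) and the Hopf maps, $e_1,e_3,e_7$ are spherical in $P$. For $q=2,6$, use $e_{-1}\otimes e_{q+1}$ in $P_{-1}\wedge P$. For $q=4,8,10$, apply Proposition 4.2 to $e_3\otimes e_1$, $e_7\otimes e_1$ and $e_7\otimes e_3$.

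**Dimensions $14,30,62$.** Dualize the Moore spectrum in (K). This gives a map
$$S^q\to(S^{-1}\cup_2e^0)\wedge P\subset P_{-1}\wedge P$$
whose Hurewicz image contains $e_{-1}\otimes e_{q+1}$. The same argument applies to a Kervaire element of order two in dimension $126$, if one exists.

**Dimensions $q=8k=2^j\ge16$.** This is a form of Mahowald's construction of $\eta_j$. By (M) and (KP), there is a stable map $u:X\to P$ that is nonzero in degree $q-1$. The Brown–Gitler property gives a spherical class $h\in H_q(X\wedge P)$ with $h(\iota\otimes x^k)=1$, where $\iota$ is the bottom class.

Write $x^k=\theta x$, with $\theta=Sq^{k/2}\cdots Sq^2Sq^1$. Since $h$ is primitive, $h(\bar\theta\iota\otimes x)=1$, where $\bar\theta$ is the conjugate of $\theta$. Thus $\bar\theta\iota$ is the top class of $X$. The spherical class $(u\wedge1)_*h$ therefore takes the value $1$ on $a^{q-1}x$. It vanishes on $ax^{q-1}$ because $H^1X=0$. Proposition 4.2 applies.

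**Dimension $22$.** We use the standard low stems [To]. Let $C=S^7\cup_{\sigma'}e^{15}$, where $\sigma'$ stabilizes to $2\sigma$. Since $2\sigma^2=0$, the map $\sigma$ extends to a stable map $C\to S^0$.

There is a stable map $S^{14}\cup_2e^{15}\to C$ that is $\sigma$ on the bottom cell and has degree one on the top cell. By (K), $Sq^{16}$ is nonzero in the cone of $C\to S^0$, and so is $Sq^8$. Thus (KP) gives a stable map $c:C\to P$ hitting $e_7$ and $e_{15}$.

The two $22$-cells of $C\wedge C$ are attached to the bottom cell by $\pm2\sigma$. Hence
$$h=e_{15}\otimes e_7+e_7\otimes e_{15}$$
is spherical. It is not fixed by $\tau$, since $h(a^7x^{15})=1$ while $h(a^7b^{15})=1+\binom{15}{7}=0$.

**Dimension $18$.** We need a lemma. Let $A(1)$ be the algebra generated by $Sq^1$ and $Sq^2$.

**Lemma 5.2.** *Let $L$ be a $3$-connected spectrum of finite type with a minimal cell structure, and suppose $H^*L$ is free over $A(1)$. Then $2\sigma\zeta=0$ in $\pi_{17}(L^{(11)})$ for every $\zeta\in\pi_{10}(L^{(11)})=\pi_{10}L$.*

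*Proof.* The spectrum $ko\wedge L$ is a wedge of suspensions of $H\mathbb F_2$, so $2\zeta$ maps to zero in $ko_{10}L$. The fibre of $S^0\to ko$ is $2$-connected. Hence $2\zeta$ is the image of some $y\in\pi_{10}(L^{(7)})$.

The quotient $L^{(7)}/L^{(5)}$ is a wedge of copies of $S^6$, $S^7$ and $S^6\cup_2e^7$. The top classes of the Moore summands form a basis of $Sq^1H^6L$. Each Moore summand has $\pi_{10}=\mathbb Z/2$, detected by $\eta^3$ on its top cell. We first remove these components of $y$.

An integral homology class $z\in H_9(L;\mathbb Z_{(2)})$ lifts to $\pi_9(L/L^{(7)})$. Its boundary $w\in\pi_8(L^{(7)})$ is null in $L$. The coefficient of $\eta$ in $w$ on the top cell corresponding to $v\in Sq^1H^6L$ is $\langle Sq^2v,z\rangle$.

In terms of free generators $g$, the space $Sq^1H^6L$ has a basis consisting of the $Sq^1g$ with $|g|=6$ and the $Sq^3g$ with $|g|=4$. Both $Sq^3Sq^1$ and $Sq^3Sq^3$ are nonzero in $A(1)$. So $Sq^1Sq^2$ is injective on this space, and $Sq^2$ embeds it in $H^9L/Sq^1H^8L$. The coefficients of $w$ can therefore be prescribed arbitrarily. Subtracting a suitable $w\eta^2$ from $y$ removes its Moore components.

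Now $\pi_4(S^0)=0$ and $\sigma\nu=0$, so $\sigma y$ vanishes in $L^{(7)}/L^{(5)}$. It thus comes from $\pi_{17}(L^{(5)})$. That group is zero, because the $2$-primary stems $12$ and $13$ vanish. ∎

Let $\omega\in GL_2(\mathbb F_2)$ have order three. Let $Y$ be the stable summand of $B$ complementary to the idempotent $(1+\omega+\omega^2)/3$. On cohomology, the projector for $Y$ sends $a^i$ to $x^i+b^i$, and $x^i$ to $a^i+b^i$. Restricting to the two axes shows that $Y\simeq P\vee P\vee L$ for some $L$.

Since $H^iY$ has dimension two for $i=1,2,3$, the spectrum $L$ is $3$-connected. The module $\tilde H^*B$ has no $Q_0$-homology, and its $Q_1$-homology has basis $a^2,x^2,a^2x^2$. The first two classes belong to $P\vee P$. The last is fixed by $\omega$, so it does not belong to $Y$. Hence $H^*L$ has no $Q_0$- or $Q_1$-homology, and is free over $A(1)$ [AM].

Smash $c$ with a map $S^3\to P$ hitting $e_3$, and project to $L$. This gives $G:\Sigma^3C\to L$. The class $e_{15}\otimes e_3$ is not fixed by $\omega$, since it takes different values on $a^{15}x^3$ and $x^{15}b^3$. Also $P$ has no nonzero primitive of degree $18$. Thus $G$ is nonzero on $H_{18}$.

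By Lemma 5.2, $G|S^{10}$ has another extension $G':\Sigma^3C\to L^{(11)}$. The difference $G-G'$ factors through $S^{18}$ and gives a nonzero spherical class in $H_{18}L$. It is not fixed by $\omega$, so $18$ is good. This proves Proposition 5.1. ∎

## 6. Restrictions from Steenrod operations

Suppose $q+2=2^s+2^t$ with $s\ge t\ge1$, and put $n=2^s-1$, $m=2^t-1$. Then $a^{-1}R$ has a nonzero primitive $\Psi_q$ of degree $q$, unique by Lemma 2.1. It is described as follows.

If $s=t$, then $\Psi_q$ is the coefficient of $x^{q+1}/a$. It vanishes on $R$.

If $s>t$, then $\Psi_q=\delta_*(e_n\otimes e_m)$. Indeed, $e_n\otimes e_m$ takes the value $\binom jn$ on $x^{q-j}b^j$, and for $j\le q$ this is odd only when $j=n$. Since $\tau$ interchanges $x$ and $b$,
$$\Psi_q(x^ib^{q-i})=1\iff i\in\{m,n\}.\tag{3}$$

**Lemma 6.1.** *Let $q\ge4$ be even, and let $\varphi$ be a primitive of degree $q$ on $x^2ba^{-1}R$ with $\varphi(x^qb/a)=1$. Then $q+2=2^s+2^t$ for some $s\ge t\ge1$. If $t\ge2$, then $\varphi$ is the restriction of $\Psi_q$.*

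*Proof.* We first use Kameko's doubling argument [Ka], in the variables $x,b$. A primitive of positive even degree on $R$ or on $x^2bR$ kills the monomials with both exponents even, because they are in the image of $Sq^1$. Modulo such monomials,
$$Sq^{2k}(xby^2)\equiv xb(Sq^ky)^2,$$
and odd squares contribute nothing in even degree.

So the substitution $y\mapsto xby^2$ identifies primitives of degree $q$ on $x^2bR$ with primitives of degree $(q-2)/2$ on $xR$. It does the same with $R$ in place of both modules. Since $xR$ is a direct summand of $R$, the restriction $\varphi|x^2bR$ extends to a primitive $\gamma$ on $R$.

If $\gamma\ne0$, then $q+2$ has at most two nonzero binary digits, by the Peterson–Wood theorem for two variables [Wo].

If $\gamma=0$, then $\varphi$ factors through $\Sigma^{-1}x^3\mathbb F_2[x]$. Unless $q+2$ is a power of two, $x^{q+1}=Sq^ix^{q+1-i}$ for some $i>0$, and instability gives $q+1-i\ge3$. This would contradict $\varphi\ne0$. The first assertion follows.

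Now let $t\ge2$, so that $q\equiv2\pmod4$. Applying the doubling argument twice shows that a primitive of degree $q$ on $R$ is supported on monomials with both exponents congruent to $3$ modulo $4$. It is therefore determined by its restriction to $x^3R$.

Since $R\cap x^2ba^{-1}R=x^2bR$, the functionals $\varphi$ and $\gamma$ combine to a primitive $\Phi$ on
$$R+x^2ba^{-1}R=R+x^3a^{-1}R.$$
We have $\Phi(x^{q+1}/a)=\varphi(x^qb/a)+\gamma(x^q)=1$. By Lemma 2.1, $\Phi=\Psi_q$ on $x^3a^{-1}R$. They then agree on $x^3R$, and hence on $R$. ∎

## 7. Restrictions from Brown–Peterson homology

**Proposition 7.1.**

1. *If $q\geq3$ is odd and $e_q$ is spherical in $P_3$, then $q=3$ or $7$.*
2. *Let $s>t\ge2$, $n=2^s-1$ and $m=2^t-1$. If $e_n\otimes e_m+e_m\otimes e_n$ is spherical in $P_3\wedge P$, then $s\le4$.*

### 7.1. The module and its operations

We use standard facts about $BP$; see [Ra]. Let $v_0=2,v_1,v_2,\dots$ be the Araki generators, and let $I$ be the ideal they generate. Then
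$$[2](X)\equiv\sum_{k\ge0}v_kX^{2^k}\pmod{I^2}.$$
Write
$$\pi(X)=[2](X)/X=2+v_1X+\alpha_2X^2+\alpha_3X^3+\cdots.$$
Here $\alpha_2\in(v_1^2)$ and $\alpha_3\equiv v_2\pmod{(2,v_1)}$.

The dual of the $(2l-1)$-skeleton of $P_{2i-1}$ is, up to a suspension, the Thom spectrum of $-l$ times the complexified tautological bundle over $\mathbb RP^{2l-2i}$. Write its Thom class as $X^{-l}$, and recall that
$$BP^*(\mathbb RP^{2k})=BP^*[X]/([2](X),X^{k+1}).$$
Letting $l\to\infty$, we find that $BP_*P_{2i-1}$ is the cokernel of $\pi(X)$ on the free module with basis $X^{-j}$, $j\ge i$. Powers of $X$ outside this range are read as zero.

This is a free resolution of length one. The Künneth sequence therefore gives (compare [JW])
$$\mathcal M:=BP_{\rm even}(P_3\wedge P)=\mathcal F/(\pi(X)\mathcal F+\pi(Y)\mathcal F),$$
where $\mathcal F$ is free on the $X^{-i}Y^{-j}$ with $i\ge2$, $j\ge1$. Reduction to mod $2$ homology sends $X^{-i}Y^{-j}$ to $e_{2i-1}\otimes e_{2j-1}$ and has kernel $I\mathcal M$.

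Multiplicative stable operations act on the coefficients and by substitution in $X,Y$. They fix Hurewicz images. We use two of them.

* A total operation $\rho$ with $\rho X\equiv X+X^2\pmod I$.
* The stable Adams operation $\psi^3$. It sends $X$ to $[3](X)/3$ and multiplies $BP_{2k}$ by $3^k$.

Since $[3](X)/X\equiv1\pmod{\pi(X)}$, the operation $\psi^3$ multiplies $X^{-i}$ by $3^i$ in these modules.

*Proof of the first assertion.* Write $q=2N-1$, and let $g\in BP_qP_3$ be a Hurewicz image reducing to $e_q$. Then $(3^N-1)g=0$.

Filter by pole order. The associated graded module is free over $BP_*/2$, and multiplication by $2$ has leading term $v_1X$. So $2^{N-2}g$ has leading term $v_1^{N-2}X^{-2}\ne0$. Hence $2^{N-1}$ divides $3^N-1$. The $2$-adic valuation of $3^N-1$ is $1$ for odd $N$, and $\nu_2(N)+2$ for even $N$. This forces $N=2$ or $4$. ∎

For the second assertion, put $N=2^{s-1}$ and $K=2^{t-1}$. The Hurewicz image in $\mathcal M$ has the form
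$$g=g_0+g_1,\qquad g_0=X^{-N}Y^{-K}+X^{-K}Y^{-N},\qquad g_1\in I\mathcal M.$$
Assume $s\ge5$. We derive a contradiction in two cases.

### 7.2. The case $s\ge t+2$

Both $N$ and $K$ are even powers in the sense that they are powers of two greater than one. In particular $(1+X)^N\equiv1+2X^{N/2}+X^N\pmod4$, and likewise for $K$. The equation $\rho g=g$ gives, in $I\mathcal M/I^2\mathcal M$,
$$\rho g_1=g_1+v_0g_2,\tag{4}$$
where
$$g_2=X^{-N/2}Y^{-K}+X^{-K}Y^{-N/2}+X^{-N}Y^{-K/2}+X^{-K/2}Y^{-N}.$$
All exponents here are negatives of powers of two, so $\rho g_2\equiv g_2\pmod I$.

Let $U\subset\mathbb F_2[X,Y,T]$ consist of the polynomials $F=\sum_kf_k(X,Y)T^{2^k}$ that are divisible by $X$ and vanish at $T=X$ and at $T=Y$. Give the three variables degree one. Then $U$ is closed under Steenrod squares. Define
$$\Big\langle\sum_kv_kh_k,\ F\Big\rangle=\sum_k\operatorname{Res}(h_kf_k),$$
where $\operatorname{Res}$ is the coefficient of $X^{-1}Y^{-1}$.

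This is a well-defined pairing of $I\mathcal M/I^2\mathcal M$ with $U$. Divisibility by $X$ kills the omitted monomials $X^{-1}Y^{-j}$. The vanishing conditions kill the relations, which are $[2](X)\mathcal F+[2](Y)\mathcal F$ because $X\mathcal F=Y\mathcal F=\mathcal F$.

The pairing satisfies
$$\langle\rho h,Sq\,F\rangle=\langle h,F\rangle.\tag{5}$$
Indeed, the residue is invariant because $d(X+X^2)=dX$ in characteristic two. Naturality gives $\rho([2](X))\equiv[2](X)\pmod{I^2}$. So the tensor $\sum v_k\otimes T^{2^k}$ is invariant, and hence so is the pairing of the $v_k$ with the $T^{2^k}$.

The class $g_1$ pairs nontrivially only in degree $N+K-1$. For $F\in U$ of degree $N+K-1-k$, with $k>0$, equations (4) and (5) therefore give
$$\langle g_1,Sq^kF\rangle=\langle v_0g_2,F\rangle.\tag{6}$$

Put $l=\max(4,K)$, so that $K/2<l<N/2$. Define
$$G=X^{l-3}Y^{K-2}\,T(T+X)(T+Y)(T+X+Y)\in U.$$
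Its degree is $l+K-1<2l$. The Cartan formula gives
$$Sq^{N/2}(X^{N/2-l}G)=X^{N-2l}Sq^lG=Sq^l(X^{N-2l}G).\tag{7}$$
For the first equality, $Sq^iX^{N/2-l}$ vanishes unless $l\mid i$ and $i\le N/2-l$, while $Sq^jG=0$ for $j\ge2l$. For the second, $Sq^iX^{N-2l}=0$ for $0<i<2l$.

Pair (7) with $g_1$ and use (6). The right side gives $0$ by degree, since $l\ne N/2,K/2$. On the left, the coefficient of $T$ in $X^{N/2-l}G$ is
$$X^{N/2-1}Y^{K-1}+X^{N/2-2}Y^K.$$
Its product with $g_2$ has residue $1$. This is a contradiction.

### 7.3. The case $s=t+1$

Here $t\ge4$. We compare the order of $g$ with the bound given by the Adams operation, following Minami [Mi]. Since $N+K=3K$, we have $(3^{3K}-1)g=0$, and so
$$2^{t+1}g=0.\tag{8}$$

Put $\vartheta=(\pi(X)-\pi(Y))/(X-Y)$. Multiplication by $X-Y$ is surjective on $\mathcal F$, so
$$\mathcal M=\mathcal F/(\pi(X)\mathcal F+\vartheta\mathcal F).$$
Filter by total pole order. The leading terms of $\pi(X)$ and $\vartheta$ form the regular sequence $2,v_1$. Hence $\operatorname{gr}\mathcal M$ is free over $BP_*/(2,v_1)$ on the monomials of $\mathcal F$.

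The element $\pi(X)-X\vartheta$ acts as zero on $\mathcal M$. Thus, as operators,
$$2=XY\big(\alpha_2+\alpha_3(X+Y)+\text{terms of order at least two}\big).$$
As $v_1$ lowers filtration, $\alpha_2$ lowers it by at least two. So multiplication by $2$ lowers filtration by three, with leading term $v_2XY(X+Y)$.

Put $k=t+1$. Then $k<K$, and the leading term of $2^kg$ is
$$v_2^k\big(XY(X+Y)\big)^kg_0.$$
The monomial $X^{2k-N}Y^{k-K}$ occurs exactly once in this expression. It is a basis element of $\mathcal F$, since $N-2k\ge2$ and $K-k\ge1$. Hence $2^kg\ne0$, contradicting (8). This proves Proposition 7.1. ∎

## 8. Proofs of Theorems A, B and C

**Theorem A.** Existence follows from the fold maps at the start of Section 4, together with Propositions 4.2 and 5.1.

Conversely, suppose a Morin map exists. If $q\geq3$ is odd, Proposition 3.1 and the collapse $P_2\to P_3$ make $e_q$ spherical in $P_3$. Proposition 7.1 gives $q=3,7$.

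If $q\ge4$ is even, Proposition 3.1 and Lemma 6.1 give $q+2=2^s+2^t$. If $t=1$, then $q$ is a power of two. If $s=t$, then $q$ has the form $2^j-2$. Otherwise $s>t\ge2$, and $\varphi$ is the restriction of $\Psi_q$. By (3), its image under
$$B^{2x+b-a}\to B^{2x+b}=P_2\wedge P\to P_3\wedge P$$
is $e_n\otimes e_m+e_m\otimes e_n$. Proposition 7.1 gives $s\le4$, so $q=10,18$ or $22$. ∎

**Theorem B.** The case $q=1$ is impossible, since a function on a closed manifold has critical points.

Suppose $q=2^j-2$, and let $V$ be as in Proposition 3.1. For $q=2$, it is an odd number of cusps. For $q\ge6$, Lemma 6.1 shows that every monomial of degree $q-2$ in $x,b$ evaluates to $1$ on $V$. The strata $\Sigma_3,\Sigma_4,\dots$ are cut out successively by sections of $b,x,b,\dots$. So the number of $A_q$ points in $V$ is congruent to $(bx)^{(q-2)/2}[V]=1$. With Theorem A, this proves necessity.

For $q=3,7$ we have fold maps. Each remaining listed $q$ is good, with $q+2=2^s+2^t$ and $s>t$. Let $M$ be a connected manifold representing the nonzero spherical class in $H_q(B^{x-a})$. By Lemma 2.1, that class is the restriction of $\Psi_q$. By (3),
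$$w_q(E_{q-1})[M]=\Psi_q\Big(\frac{x^{q/2+1}b^{q/2}}a\Big)=\Psi_q\Big(\frac{x^{q+1}}a\Big)+\sum_{i=q/2+1}^q\Psi_q(x^ib^{q-i})=0.$$

The only obstruction to a nowhere zero section of $E_{q-1}$ is its twisted Euler class, which lies in a group isomorphic to $\mathbb Z$ or $\mathbb Z/2$. It is $2$-torsion because the bundle has a line summand, and its mod $2$ reduction vanishes. So it is zero. Apply Lemma 4.1 with $r=q-1$. ∎

Proposition 3.1 was proved for almost parallelizable targets, and $\mathbb R^q$ embeds in every $q$-manifold. So both theorems hold for such targets.

**Theorem C.** Let $Z\to B$ be the sphere bundle of $E_4=3b\oplus2x$. By Lemma 4.1 and Proposition 4.2, it suffices to find a class in $\pi_q(Z^{x-a})$ with nonzero image in $H_q(B^{x-a})$.

The double cover of $Z$ defined by $a$ is homotopy equivalent to $\mathbb RP^4$. The analogue of (2) is therefore
$$Z^{x-a}\to Z^x\xrightarrow{\ \mathrm{tr}\ }\mathbb RP^5.$$
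We define two stable maps $i_1,i_2:\mathbb RP^\infty_+\wedge\mathbb RP^2\to Z^x$. In both, the first factor classifies $a$.

* The subspace $S(2x)\simeq\mathbb RP^\infty\times\mathbb RP^1$ has Thom space $S(2x)^x=\mathbb RP^\infty_+\wedge\mathbb RP^2$. Let $i_1$ be its inclusion.
* The subspace $S(3b)$ is equivalent to $\mathbb RP^\infty\times\mathbb RP^2$. Let $i_2$ be the stable splitting into $S(3b)_+$, followed by the zero section into $Z^x$.

By naturality, both $\mathrm{tr}\circ i_1$ and $\mathrm{tr}\circ i_2$ equal the transfer $\mathbb RP^\infty_+\to S^0$ smashed with the standard inclusion $\mathbb RP^2\subset\mathbb RP^5$. So $i_1-i_2$ lifts to $Z^{x-a}$.

Dualizing (K) in dimension $q-2$ gives $\beta\in\pi_q(\mathbb RP^\infty_+\wedge\mathbb RP^2)$ with Hurewicz image $e_{q-1}\otimes e_1$. On $x^{q-1}b$, the image of $i_1\beta$ takes the value $0$, and that of $i_2\beta$ takes the value $1$. A lift of $(i_1-i_2)\beta$ is the required class. ∎

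## 9. Proof of Theorem D

**Lemma 9.1.** *If $d\equiv3\pmod4$ and $f:M^{q+d}\to Q^q$ is a cusp map of closed oriented manifolds, then $w_{d+3}(TM-f^*TQ)=0$.*

*Proof.* Use the notation of Section 3. By (1), it suffices to show that $x^2=0$ on $\Sigma$. We do this by lifting $x$ to $H^1(\Sigma;\mathbb Z/4)$. The orientations of $M$ and $Q$ identify $\det K$ with $x$.

Let $W_0$ be the set of fold points of signature zero. There an orientation $o$ of $x$ splits $K$ into positive and negative parts $K_\pm(o)$, each of even rank $(d+1)/2$. Consider the fourfold cover of $W_0$ by pairs $(o,\mu)$, where $\mu$ orients $K_-(o)$.

Send $(o,\mu)$ to $(-o,\mu')$, where $\mu'$ orients $K_-(-o)=K_+(o)$ and $\mu'\wedge\mu=o$. Since the ranks are even, the square of this map is $(o,\mu)\mapsto(o,-\mu)$. We obtain a principal $\mathbb Z/4$-bundle lifting the orientation cover of $x$.

On a regular neighbourhood $W_1$ of $\Sigma\setminus W_0$, orient $x$ so that the signature is positive on $\Sigma\setminus W_0$. Over $W_0\cap W_1$, this reduces our bundle to the orientation double cover of $K_-$.

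That double cover extends over $W_1$. On crossing the cusp locus, $K_-$ gains or loses the line $a$, and this line is oriented by the nonzero cubic term in $\operatorname{Hom}(a^{\otimes3},x)$. Hence the $\mathbb Z/4$-bundle extends over $\Sigma$. ∎

Write $d=2k+1$, with $k$ odd. Regard $\mathbb RP^2$ as the projective space of quadratic forms on $\mathbb R^2$, and let $x=\mathcal O(1)$. The trivial bundle $\mathbb R^2$ carries a tautological $x$-valued quadratic form. It has corank one along a conic, over which $x$ is trivial, and is nondegenerate elsewhere.

Put $Y=\mathbb RP^2\times\mathbb RP^{d+1}$, and let $y$ be the tautological bundle of the second factor. Define
$$\xi=\big(\mathbb R^2\oplus(\mathbb R\oplus x)^k\big)\otimes y.$$
The tautological form and the products $\mathbb R\times x\to x$ give an $x$-valued form $H$ on $\xi$ of corank at most one. We have
$$w_1(\xi-x)=0,\qquad w_{d+3}(\xi-x)=x^2y^{d+1}\ne0.$$

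For large $q$, choose a bundle $E$ over $Y$ with $\xi\oplus E\cong\mathbb R^{q+d}$. We build the source and target as sphere bundles over $Y$.

* Let $\nu$ be a stable normal bundle of $Y$, and put $M=S(\nu\oplus\mathbb R)\times S^1$. Choose the rank so that $\dim M=q+d$. Then $M$ is parallelizable, and its projection $\varpi:M\to Y$ has a section.
* Choose $E'$ with $TY\oplus E'\cong x\oplus E$, and put $Q=S(E'\oplus\mathbb R)$. This is an orientable $q$-manifold. Its canonical section $j:Y\to Q$ satisfies $j^*TQ\cong x\oplus E$.

Put $f=j\varpi$. Choose a section $\ell$ of $x$ that is nowhere zero over the conic. The polynomial bundle map
$$\xi\oplus E\to x\oplus E,\qquad(v,w)\mapsto(H(v)+|v|^4\ell,\ w)$$
pulls back to a section of $\Omega_3$ covering $f$. By (H), $f$ is homotopic to an $A_3$-map. But
$$w_{d+3}(TM-f^*TQ)=\varpi^*(x^2y^{d+1})\ne0,$$
so Lemma 9.1 shows that $f$ is not homotopic to a cusp map. ∎

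The step that fails in [Sad] is Lemma 4.4, which asserts that the kernel of the Hessian is a trivial line bundle over $\Sigma_2$. For the tautological form above, this kernel is a Möbius band over the conic.
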